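\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{THEO}{Theorem}
\newtheorem{THEOQ}{Theorem}
\renewcommand{\theTHEOQ}{\Alph{THEOQ}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bCP}{\mathbb{CP}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\numberwithin{equation}{section}

\begin{document}

\title[Level crossings in Gaussian pencils]
{Level crossings in Gaussian pencils:\\ a short proof of the uniform law}
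\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
B.~Shapiro has shown that the level crossings of a pencil $A+\lambda B$ of two
independent $GUE_n$ matrices, or of two independent complex elliptic Ginibre
matrices, equidistribute on $\mathbb{CP}^1$ in probability as $n\to\infty$. We give
a short proof whose only input from random matrix theory is Ginibre's formula for
the eigenvalue density.

The discriminant is a factor of that density, and the logarithm of the density at
a random sample is easy to bound from both sides. No limiting spectral law,
correlation kernel or truncation of the logarithm is needed. The same argument
gives almost sure convergence and the rate $O(n^{-1}\log n)$ for $C^2$ test
functions. One further inequality improves the rate to $O(n^{-1})$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem}
Let $A,B$ be complex $n\times n$ matrices, $n\ge2$, and put $N:=n(n-1)$. For a matrix
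$X$ with eigenvalues $\zeta=(\zeta_1,\dots,\zeta_n)$ write
\[
        \Disc X:=V(\zeta)^2,\qquad V(z):=\prod_{i<j}(z_i-z_j).
\]
This is a homogeneous polynomial of degree $N$ in the entries of $X$. The pencil
$A+\la B$ is \emph{nondegenerate} if the binary form $\Disc(\al A+\be B)$ is not
identically zero. Its $N$ zeros $\la=\be/\al\in\bCP^1$, counted with multiplicity,
are then the \emph{level crossings} of the pencil, and $\mu_{A,B}$ denotes the
probability measure giving mass $1/N$ to each of them. We identify $\bCP^1$ with
the unit sphere by stereographic projection. We write $\Delta$ for the
Laplace--Beltrami operator of the sphere and
\[
        d\si=\frac{dx\,dy}{\pi(1+|\la|^2)^2},\qquad \la=x+iy,
\]
for its normalized area.

For $\tau\in\bC$, $|\tau|\le1$, the \emph{complex elliptic Ginibre ensemble}
$EG_n(\tau)$ is the law of a matrix $X$ whose entries are centered and jointly
Gaussian with
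\begin{equation}\label{eq:cov}
        \bE\,X_{ij}\overline{X_{kl}}=\delta_{ik}\delta_{jl},
        \qquad
        \bE\,X_{ij}X_{kl}=\tau\,\delta_{il}\delta_{jk}.
\end{equation}
Thus $EG_n(1)=GUE_n$, and $EG_n(0)$ is the Ginibre ensemble. We take entries of
variance $1$ instead of $1/n$; a common rescaling of $A$ and $B$ does not move the
crossings.

Crossings of random pencils were studied in \cite{ShZa,GrShZa}. In \cite{GrShZa}
it is shown that $\bE\mu_{A,B}=\si$ for independent Ginibre matrices, and that this
equality fails for $GUE_2$. Shapiro recently proved that uniformity returns in the
limit.

\begin{THEOQ}[{\cite[\S1.4 and \S6]{Sh}}]\label{th:Sh}
For independent $GUE_n$ matrices $A_n,B_n$ one has $\mu_{A_n,B_n}\to\si$ weakly in
probability. The conclusion holds more generally whenever $A_n,B_n$ are independent
Gaussian matrices such that
\[
        \widehat C_n(\la):=\frac{A_n+\la B_n}{\sqrt{1+|\la|^2}}
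\]
is a complex elliptic Ginibre matrix for all $\la$, for example when $A_n$ is $GUE$
and $B_n$ is Ginibre.
\end{THEOQ}

The proof in \cite{Sh} starts from the elliptic law for the spectrum of
$\widehat C_n(\la)$ and computes its logarithmic energy, which turns out not to
depend on $\la$. Most of the work goes into showing that the discrete energies
converge to this value. Distant eigenvalues are handled by a tail estimate, and
close ones by the determinantal structure and a bound on the Christoffel function.
Further lemmas pass from means to $L^1$ and recover the neighbourhood of the real
axis, where the estimates degenerate. Our purpose is to prove Theorem~\ref{th:Sh}
without any of these steps.

\subsection{The mechanism}
As in \cite{Sh}, it is enough to show that $\log|\Disc\widehat C_n(\la)|$ is within
$o(n^2)$ of a constant independent of $\la$. The eigenvalues $\zeta$ of an
$EG_n(\tau)$ matrix $X$, $|\tau|<1$, have a density $p=Z^{-1}|V|^2e^{-Q}$, where $Q$
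is a quadratic form. We solve this formula for the discriminant:
\begin{equation}\label{eq:idea}
        \log|\Disc X|=\log Z+Q(\zeta)+\log p(\zeta).
\end{equation}
The first term is explicit and depends on $\tau$ only at order $n$. The second has
a Gamma law, free of $\tau$, with standard deviation at most $n$. The third is
$O(n\log n)$: the density $p$ is never very large, by the mean value inequality,
and at its own sample it is unlikely to be much smaller than a given Gaussian
density.

\subsection{The key estimate}
From now on $\|\cdot\|_2$ is the $L^2$ norm of a random variable, and
\[
        m:=\frac{n(n+1)}2,\qquad P_n:=1!\,2!\cdots n!,\qquad c_n:=m+\log P_n .
\]

\begin{THEO}\label{th:disc}
Let $n\ge2$, $|\tau|<1$ and $\ka:=\sqrt{1-|\tau|^2}$. If $X$ has law $EG_n(\tau)$,
then
\[
        \bigl\|\log|\Disc X|-c_n\bigr\|_2\le n\Bigl(\log\frac n\ka+3\Bigr).
\]
\end{THEO}

The constant $c_n$ does not involve $\tau$. The error blows up as $|\tau|\to1$, but
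slowly enough to be integrated over the whole parameter sphere.

\subsection{Main result}

\begin{THEO}\label{th:main}
Let $A_n,B_n$ be independent, with laws $EG_n(a_n)$ and $EG_n(b_n)$, where
$|a_n|,|b_n|\le1$. Then the pencil is almost surely nondegenerate, and
$\mu_n:=\mu_{A_n,B_n}$ satisfies
\begin{equation}\label{eq:main}
        \Bigl\|\int f\,d\mu_n-\int f\,d\si\Bigr\|_2
        \le\frac{2(\log n+5)}{n-1}\,\max|\Delta f|
\end{equation}
for all $n\ge2$ and $f\in C^2(\bCP^1)$. Consequently $\mu_n\to\si$ weakly almost
surely, for any coupling of the pencils of different sizes, and hence also in
probability.
\end{THEO}

This contains Theorem~\ref{th:Sh} in full, since the hypothesis of that theorem at
$\la=0$ and $\la\to\infty$ says that $A_n$ and $B_n$ are themselves elliptic Ginibre
matrices. The $GUE$ case is $a_n=b_n=1$, and the mixed case is $a_n=1$, $b_n=0$. The
bound \eqref{eq:main} also supplies the rate asked for in
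\cite[\S10, Problem~4]{Sh}.

The reduction to $\log|\Disc\widehat C_n(\la)|$ and the identification of
$\widehat C_n(\la)$ as an elliptic matrix are taken from \cite{Sh}, and are reproved
below. The former is the usual route to equidistribution of random zeros, cf.\
\cite{SZ}. The tools applied to \eqref{eq:idea} are classical. The Gamma law comes
from a known scaling argument \cite[Thm.~6.1]{Ch}. The bound on $p$ is Bargmann's
pointwise estimate \cite{Ba}; comparisons of this kind between $L^2$ and sup norms
are standard in pluripotential theory \cite{BB}, and \cite{Sh} uses a mean value
inequality for the one-point function. The quantity $-\log p(\zeta)$ is the
information content, whose concentration is studied in \cite{BM} for log-concave
densities (ours is not one). Our contribution is to combine these tools through
\eqref{eq:idea}, which makes all information about the limiting spectrum
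unnecessary.

\subsection{Organization}
\S\ref{sec:potential} expresses the crossing measure through the discriminant.
Theorem~\ref{th:disc} is proved in \S\ref{sec:disc} and Theorem~\ref{th:main} in
\S\ref{sec:pencil}. The proof is complete at that point. In \S\ref{sec:log} we
remove the logarithm from \eqref{eq:main}, and \S\ref{sec:problems} contains two
questions.

\section{The discriminant form and its potential}\label{sec:potential}

\begin{lemma}[Poincar\'e--Lelong formula]\label{lem:PL}
For a nondegenerate pencil put $u([\al:\be]):=\log|\Disc(\al A+\be B)|$, where
$|\al|^2+|\be|^2=1$. Then for all $f\in C^2(\bCP^1)$ and all constants $c$,
\begin{equation}\label{eq:PL}
        \int f\,d\mu_{A,B}-\int f\,d\si=\frac2N\int(u-c)\,\Delta f\,d\si .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity, $u(\la)=\log|\Disc(A+\la B)|-\frac N2\log(1+|\la|^2)$ in the affine
chart. The Euclidean Laplacian of this function, as a distribution, is
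$2\pi N(\mu_{A,B}-\si)$. The same holds in the chart $1/\la$. The Laplacian
multiplied by the area element is conformally invariant, and the area element of
the unit sphere is $4\pi\,d\si$. This gives \eqref{eq:PL} for $c=0$, and the general
case follows from $\int\Delta f\,d\si=0$.
\end{proof}

\section{The discriminant of an elliptic Ginibre matrix}\label{sec:disc}

Multiplying $X$ by $e^{i\theta}$ multiplies $\tau$ by $e^{2i\theta}$ and preserves
$|\Disc X|$. So in this section we may assume that $X$ has law $EG_n(\tau)$ with
$0\le\tau<1$. Let $\zeta\in\bC^n$ be the vector of its eigenvalues in uniformly
random order, and put
\[
        Q(z):=\frac1{\ka^2}\sum_{k=1}^n\bigl(|z_k|^2-\tau\Re(z_k^2)\bigr)
        =\sum_{k=1}^n\Bigl(\frac{(\Re z_k)^2}{1+\tau}+\frac{(\Im z_k)^2}{1-\tau}\Bigr).
\]

\subsection{The eigenvalue density}
We use Ginibre's formula \cite{Gin}: if $G$ has density $\pi^{-n^2}e^{-\tr GG^*}$ on
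$\bC^{n\times n}$, then its randomly ordered eigenvalues have density
$\pi^{-n}P_n^{-1}|V(z)|^2e^{-|z|^2}$ on $\bC^n$. Its elliptic version is well known
\cite{DGIL,FKS}. We derive it because the normalizing constant matters here.

\begin{lemma}\label{lem:density}
The density of $\zeta$ is
$\displaystyle p(z)=\frac{|V(z)|^2\,e^{-Q(z)}}{(\pi\ka)^nP_n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $X=H_1+iH_2$ with independent $GUE_n$ matrices $H_1,H_2$ of entry
variances $(1+\tau)/2$ and $(1-\tau)/2$. Hence $X$ has density
\[
        (\pi\ka)^{-n^2}\exp\Bigl(-\frac{\tr H_1^2}{1+\tau}-\frac{\tr H_2^2}{1-\tau}\Bigr)
        =(\pi\ka)^{-n^2}\exp\Bigl(-\frac{\tr XX^*-\tau\Re\tr X^2}{\ka^2}\Bigr).
\]
This is the density $(\pi\ka^2)^{-n^2}e^{-\tr XX^*/\ka^2}$ of $\ka G$ multiplied by
$\ka^{n^2}e^{\tau\Re\tr X^2/\ka^2}$. The factor depends only on the eigenvalues, so
it also relates the two eigenvalue densities. By Ginibre's formula and scaling, the
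eigenvalue density of $\ka G$ is
$\ka^{-n^2-n}\pi^{-n}P_n^{-1}|V(z)|^2e^{-|z|^2/\ka^2}$. Multiplying gives $p$.
\end{proof}

\subsection{Three elementary facts}
Let $q(z):=(\pi\ka n)^{-n}e^{-Q(z)/n}$, a Gaussian probability density on $\bC^n$.

\begin{lemma}\label{lem:three}
The following hold.
\begin{enumerate}
\item[(i)] $Q(\zeta)$ has mean $m$ and variance $m$.
\item[(ii)] $p(z)\le(\pi\ka^2)^{-n}$ for every $z\in\bC^n$.
\item[(iii)] $S:=\log^+\bigl(q(\zeta)/p(\zeta)\bigr)$ satisfies $\|S\|_2\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The functions $|V|^2$ and $Q$ on $\bC^n=\mathbb R^{2n}$ are homogeneous of
degrees $N$ and $2$, and $N+2n=2m$. The substitution $z\mapsto z/\sqrt{1-t}$
therefore gives $\bE e^{tQ(\zeta)}=(1-t)^{-m}$ for $t<1$. Differentiate twice at
$t=0$.

(ii) Fix $z$. Expanding $|z+w|^2$ gives $p(z+w)=|F(w)|^2e^{-|w|^2/\ka^2}$, where
\[
        F(w)=\mathrm{const}\cdot V(z+w)\,
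        \exp\Bigl(\frac1{\ka^2}\sum_k\Bigl[\frac\tau2(z_k+w_k)^2-\bar z_kw_k\Bigr]\Bigr)
\]
is entire. The mean of $|F|^2$ over any sphere centered at $0$ is at least
$|F(0)|^2=p(z)$. Hence
\[
        1=\int_{\bC^n}p(z+w)\,dw\ge p(z)\int_{\bC^n}e^{-|w|^2/\ka^2}\,dw
        =p(z)\,(\pi\ka^2)^n .
\]

(iii) Since $(\log^+x)^2\le x$ for $x>0$, we have
$\bE S^2\le\bE[q(\zeta)/p(\zeta)]\le\int q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disc}]
Define $W$ by $p(\zeta)=(\pi\ka)^{-n}e^{W}$. By Lemma~\ref{lem:density},
\begin{equation}\label{eq:split}
        \log|\Disc X|-c_n=\bigl(Q(\zeta)-m\bigr)+W .
\end{equation}
Lemma~\ref{lem:three}(ii) bounds $W$ from above, and the identity
$q(\zeta)/p(\zeta)=n^{-n}e^{-Q(\zeta)/n-W}$ bounds it from below:
\begin{equation}\label{eq:sandwich}
        -n\log n-\frac{Q(\zeta)}n-S\;\le\;W\;\le\;n\log\frac1\ka .
\end{equation}
Thus $|W|\le n\log(n/\ka)+Q(\zeta)/n+S$. By Lemma~\ref{lem:three}(i),(iii) and
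$m+1\le n^2$,
\begin{equation}\label{eq:norms}
        \|Q(\zeta)-m\|_2=\sqrt m\le n,\qquad
        \Bigl\|\frac{Q(\zeta)}n\Bigr\|_2=\frac{\sqrt{m(m+1)}}n\le n,\qquad
        \|S\|_2\le1 .
\end{equation}
So the norm of \eqref{eq:split} is at most $n\log(n/\ka)+2n+1$.
\end{proof}

\begin{remark}
By Stirling's formula, $\log P_n=\frac12n^2\log n-\frac34n^2+O(n\log n)$. Hence
Theorem~\ref{th:disc} gives $N^{-1}\log|\Disc(X/\sqrt n)|\to-\frac14$ in $L^2$ for
each fixed $|\tau|<1$. This is the value obtained in \cite{Sh} as the energy of the
elliptic law. It plays no role in our proof.
\end{remark}

\section{The uniform law for Hermitian and elliptic pencils}\label{sec:pencil}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Multiplying $A_n$ and $B_n$ by unimodular constants rotates $\mu_n$, and rotations
preserve $\si$ and $\max|\Delta f|$. We may therefore assume that $a:=a_n$ and
$b:=b_n$ lie in $[0,1]$. By \eqref{eq:cov} and independence, $\widehat C_n(\la)$ has
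law $EG_n(\tau(\la))$ with
\[
        \tau(\la)=\frac{a+b\la^2}{1+|\la|^2}.
\]
Put $\ka(\la):=\sqrt{1-|\tau(\la)|^2}$ and $\la=re^{i\phi}$. Since
$ab\cos2\phi\le\cos^2\phi$,
\[
        (1+r^2)^2\ka(\la)^2=(1-a^2)+(1-b^2)r^4+2r^2(1-ab\cos2\phi)\ge2r^2\sin^2\phi .
\]
In other words $\ka\ge|Y|/\sqrt2$, where $Y:=2\Im\la/(1+|\la|^2)$ is a Cartesian
coordinate on the unit sphere. Under $\si$ the variable $Y$ is uniform on $[-1,1]$,
so
\begin{equation}\label{eq:kappa}
        \int\log\frac1\ka\,d\si\le\frac{\log2}2+\int_0^1\log\frac1t\,dt<2 .
\end{equation}
Also $\ka(i)>0$, so by Lemma~\ref{lem:density} the matrix $\widehat C_n(i)$ has
simple spectrum almost surely. Thus the pencil is almost surely nondegenerate.

Apply Lemma~\ref{lem:PL} with $c=c_n$ and $u(\la)=\log|\Disc\widehat C_n(\la)|$.
Minkowski's integral inequality, Theorem~\ref{th:disc} and \eqref{eq:kappa} give
\[
        \Bigl\|\int f\,d\mu_n-\int f\,d\si\Bigr\|_2
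        \le\frac{2\max|\Delta f|}N\int\|u(\la)-c_n\|_2\,d\si(\la)
        \le\frac{2\max|\Delta f|}N\;n(\log n+5),
\]
which is \eqref{eq:main}.

The squares of these bounds are summable in $n$, so $\int f\,d\mu_n\to\int f\,d\si$
almost surely. Letting $f$ run through a countable set of $C^2$ functions that is
dense in $C(\bCP^1)$, we get $\mu_n\to\si$ weakly almost surely.
\end{proof}

\section{Removing the logarithm}\label{sec:log}

The proof of Lemma~\ref{lem:three}(ii) ignored the antisymmetry of $V$. Using it
gains a factor $n!$.

\begin{proposition}\label{prop:sharp}
In the setting of \S\ref{sec:disc} one has $p\le(\pi\ka^2)^{-n}/n!$. Consequently the
right-hand side of \eqref{eq:main} may be replaced by
$\dfrac{12}{n-1}\max|\Delta f|$.
\end{proposition}

\begin{proof}
Write $(\pi\ka^2)^np(\ka z)=|F(z)|^2e^{-|z|^2}$ with
$F(z)=\mathrm{const}\cdot V(z)\exp(\frac\tau2\sum_kz_k^2)$. Then $F$ is an
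antisymmetric unit vector in the Bargmann space of entire functions in
$L^2(\bC^n,\pi^{-n}e^{-|w|^2}dw)$. Every element $g$ of this space satisfies
$g(z)=\langle g,k_z\rangle$, where $k_z(w)=\exp\sum_j\bar z_jw_j$, see \cite{Ba}.
Averaging with signs over the permutations of $z$, we get
$g(z)=\langle g,h_z\rangle$ for antisymmetric $g$, where
\[
        h_z(w):=\frac1{n!}\det\bigl(e^{\bar z_iw_j}\bigr)_{i,j=1}^n .
\]
This applies to $g=F$ and to $g=h_z$. By the Cauchy--Schwarz inequality and
Hadamard's inequality for the Gram matrix $(e^{\bar z_iz_j})$,
\[
        |F(z)|^2\le\langle h_z,h_z\rangle=h_z(z)\le\frac{e^{|z|^2}}{n!},
\]
which is the first claim.

Since $n!\ge(n/e)^n$, the upper bound in \eqref{eq:sandwich} improves to
$W\le n\log(1/\ka)+n-n\log n$. Hence
$|W+n\log n|\le n\log(1/\ka)+n+Q(\zeta)/n+S$, and \eqref{eq:split} and
\eqref{eq:norms} yield
\[
        \bigl\|\log|\Disc X|-(c_n-n\log n)\bigr\|_2\le n\Bigl(\log\frac1\ka+4\Bigr).
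\]
Now repeat the argument of \S\ref{sec:pencil} with $c=c_n-n\log n$.
\end{proof}

\begin{remark}
Simulations and heuristics in \cite{Sh} point to a first correction of order
$n^{-1}\log n$ for $GUE$ pencils. By Proposition~\ref{prop:sharp}, no such term
appears for $C^2$ test functions. This does not conflict with the data of
\cite{Sh}, which concern quantities outside the scope of the proposition, such as
the energy on the real axis and the mean of the nonsmooth function $|Y|$.
\end{remark}

\section{Open problems}\label{sec:problems}

\begin{enumerate}
\item For $GUE$ pencils and smooth $f$, does
$n\bigl(\bE\int f\,d\mu_n-\int f\,d\si\bigr)$ converge, and to what? We have only
shown that it is bounded.

\item The identity \eqref{eq:idea} needs an explicit eigenvalue density. Is there a
substitute for the pencils with general independent entries that are treated
conditionally in \cite[\S7]{Sh}?
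\end{enumerate}

\begin{thebibliography}{GrShZa}

\bibitem[Ba]{Ba} Bargmann, V., On a Hilbert space of analytic functions and an
associated integral transform, Part I, \emph{Comm. Pure Appl. Math.} \textbf{14}
(1961), 187--214.

\bibitem[BB]{BB} Berman, R., Boucksom, S., Growth of balls of holomorphic sections
and energy at equilibrium, \emph{Invent. Math.} \textbf{181} (2010), 337--394.

\bibitem[BM]{BM} Bobkov, S., Madiman, M., Concentration of the information in data
with log-concave distributions, \emph{Ann. Probab.} \textbf{39} (2011), 1528--1543.

\bibitem[Ch]{Ch} Chafa\"i, D., Aspects of Coulomb gases, arXiv:2108.10653 (2021).

\bibitem[DGIL]{DGIL} Di Francesco, P., Gaudin, M., Itzykson, C., Lesage, F.,
Laughlin's wave functions, Coulomb gases and expansions of the discriminant,
\emph{Internat. J. Modern Phys. A} \textbf{9} (1994), 4257--4351.

\bibitem[FKS]{FKS} Fyodorov, Y.~V., Khoruzhenko, B.~A., Sommers, H.-J., Almost
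Hermitian random matrices: crossover from Wigner--Dyson to Ginibre eigenvalue
statistics, \emph{Phys. Rev. Lett.} \textbf{79} (1997), 557--560.

\bibitem[Gin]{Gin} Ginibre, J., Statistical ensembles of complex, quaternion, and
real matrices, \emph{J. Math. Phys.} \textbf{6} (1965), 440--449.

\bibitem[GrShZa]{GrShZa} Gr\o sfjeld, T., Shapiro, B., Zarembo, K., On level
crossing in random matrix pencils. II. Random perturbation of a random matrix,
\emph{J. Phys. A} \textbf{52} (2019), no.~21, 214001.

\bibitem[Sh]{Sh} Shapiro, B., Level crossings in random matrices III: Analogues of
Girko's circular law and Wigner's semicircle law, arXiv:2604.25785 (2026).

\bibitem[ShZa]{ShZa} Shapiro, B., Zarembo, K., Level crossing in random matrices.
I. Random perturbation of a fixed matrix, \emph{J. Phys. A} \textbf{50} (2017),
no.~4, 045201.

\bibitem[SZ]{SZ} Shiffman, B., Zelditch, S., Distribution of zeros of random and
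quantum chaotic sections of positive line bundles, \emph{Comm. Math. Phys.}
\textbf{200} (1999), 661--683.

\end{thebibliography}
\end{document}
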